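\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\hS}{\widehat\Sigma}

\title[The scenery flow of ergodic measures]{The scenery flow of ergodic measures on self-conformal and self-affine sets}
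\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every ergodic measure on a self-conformal set in $\R^d$ is uniformly scaling up to an orthogonal map. We also prove that every self-affine measure with simple Lyapunov spectrum is uniformly scaling up to a linear map, which can be omitted in the diagonal case. No separation condition is assumed. Without the condition on the spectrum, the scenery flow of a self-affine measure can diverge almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

The geometry of a Radon measure $\mu$ on $\R^d$ near a point $x$ of its support is recorded by the magnifications
$$
\mu_{x,t}(A)=\frac{\mu(e^{-t}A+x)}{\mu(B(x,e^{-t}))},\qquad A\subseteq B(0,1),
$$
where balls are closed. A single magnification says little about $\mu$, so one studies their statistics through the \emph{scenery flow}
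\begin{equation}\label{flow}
\left(\frac1T\int_0^T\delta[\mu_{x,t}]\,dt\right)_{T>0},
\end{equation}
where $\delta[\cdot]$ is the Dirac mass. If \eqref{flow} converges to $P$, we say that $\mu$ \emph{generates} $P$ at $x$. If $P$ is the same for $\mu$-almost every $x$, then $\mu$ is \emph{uniformly scaling}. The property is most useful when $P$ is an \emph{ergodic fractal distribution} in the sense of Hochman \cite{Ho}. It then leads to results on projections \cite{HS1}, distance sets \cite{FFS} and normal numbers \cite{HS2}.

We study measures $\mu=\pi m$, where $\pi$ is the coding map of a finite iterated function system (IFS) $\Phi=\{\varphi_i\}_{i\in\Gamma}$ and $m$ is an ergodic shift-invariant probability measure on $\Gamma^\Z$. When $m$ is Bernoulli, $\mu$ is called self-similar, self-conformal or self-affine according to the nature of the maps.

Self-similar measures were shown to be uniformly scaling by Gavish \cite{Ga} under the open set condition, and by Pyörälä \cite{Py1} under the weak separation condition. The strongest earlier result is due to Bárány, Käenmäki, Pyörälä and Wu \cite{BKPW}. They removed all separation conditions for quasi-Bernoulli $m$, provided that $\Phi$ consists of similarities or is a conformal IFS on the line. For nonlinear conformal systems in higher dimensions, they showed that all accumulation points of \eqref{flow} are averages of rotated copies of one distribution, but did not obtain convergence. General ergodic measures have been treated in settings without overlaps, such as $\times n$-invariant measures \cite{Ho2} and shift spaces \cite{FP}. Our first theorem covers all ergodic measures and all conformal systems.

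\begin{theorem}\label{thm:conf}
Let $\Phi$ be a conformal IFS on $\R^d$ and let $m$ be any ergodic measure. There is an ergodic fractal distribution $P$ such that, at $\mu$-almost every $x$, the measure $\mu$ generates $R_xP$ for some $R_x\in O(d)$.

If all derivatives $D\varphi_i(y)$ are positive multiples of the identity, then $\mu$ is uniformly scaling. This is the case for homotheties with positive ratios and for increasing maps of an interval.
\end{theorem}

The maps $R_x$ cannot be omitted in general, even for mixing Markov measures on the line; see Section \ref{sec:rot}.

Much less was known for affine maps. Uniform scaling was proved for Bedford--McMullen carpets in \cite{FFS}, and for planar diagonal systems with simple Lyapunov spectrum and rectangular strong separation in \cite{BKPW}. The diagonal case without separation is stated as an open problem in \cite{Py2}, and the general reducible case in \cite{BKPW}. Kempton \cite{Ke} treated strongly separated planar systems with positive matrices, assuming that certain projections of $\mu$ are absolutely continuous. There the generated distribution turns with the point. He identified a possible resonance between the sceneries of projections and of slices as the obstacle to removing his assumption.

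Suppose that $\varphi_i(x)=A_ix+v_i$ with $A_i$ invertible and $\|A_i\|<1$. Let $\R^d=E_1(\om)\oplus\dots\oplus E_s(\om)$ be the Oseledets splitting, ordered from the weakest contraction to the strongest, and put $W_i=E_1\oplus\dots\oplus E_i$. We consider the following condition.
\begin{itemize}
\item[(C)] Each $E_i(\om)$ carries an inner product, measurable in $\om$, such that the maps $A_{\om_0}\colon E_i(\sigma\om)\to E_i(\om)$ are similarities.
\end{itemize}
It holds automatically if the Lyapunov spectrum is simple, that is, if $s=d$. It also holds if the $A_i$ are similarities. Let $m^-$ and $m^+$ be the marginals of $m$ on the negative and non-negative coordinates.

\begin{theorem}\label{thm:aff}
Let $\Phi$ be an affine IFS on $\R^d$, and let $m$ be an ergodic measure satisfying {\rm(C)} and $m\ll m^-\times m^+$. There is an ergodic fractal distribution $P$ such that, at $\mu$-almost every $x$, the measure $\mu$ generates $L_xP$ for some $L_x\in GL(d)$.

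If $m$ is equivalent to $m^-\times m^+$, then $L_{\pi(\om)}$ can be taken to depend only on the flag $(W_i(\om))_i$. In particular, $\mu$ is then uniformly scaling whenever this flag is almost surely constant.
\end{theorem}

Markov and Gibbs measures satisfy $m\ll m^-\times m^+$, and for Bernoulli and quasi-Bernoulli measures the two sides are equivalent. The case $s=1$ contains the main theorem of \cite{Py1}. For diagonal matrices the flag is constant, so we obtain the following.

\begin{corollary}\label{cor}
Every self-affine measure on $\R^d$ with diagonal linear parts and simple Lyapunov spectrum is uniformly scaling and generates an ergodic fractal distribution.
\end{corollary}

One would like to remove (C) and conclude that the scenery flow of every self-affine measure converges. This is false.

\begin{theorem}\label{thm:div}
Let $\varphi_i(x,y)=(a_ix+v_i,\ b_iy+v_i')$, and suppose that both coordinate systems satisfy the strong separation condition. Let $\mu$ be the self-affine measure with weights $p_i>0$. If
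$$
\sum_i p_i\log|a_i|=\sum_ip_i\log|b_i|\qquad\text{and}\qquad |a_i|\ne|b_i|\ \text{ for some } i,
$$
then the scenery flow of $\mu$ diverges at $\mu$-almost every point.
\end{theorem}

An example is the pair $(x/3,\,y/4)$, $((x+3)/4,\,(y+2)/3)$ with equal weights. In all remaining cases (C) holds and $\mu$ is uniformly scaling by Theorem \ref{thm:aff}. Thus (C) is necessary and sufficient within this class.

The main step in the proofs is to regard the digits of $\pi(\om)$ as a sequence to be predicted. Sufficiently many digits locate $\pi(\sigma^j\om)$ accurately. They therefore predict the symbol $\om_j$ almost as well as the exact point does. By the chain rule, knowing $\om_j$ is then of almost no help in predicting later digits. This allows us to condition on cylinders in spite of the overlaps, and to replace the scenery by an orbit of a suspension flow. For affine maps, the same idea shows that the scenery is asymptotically a product along the Oseledets splitting. This part, Proposition \ref{prop:prod}, holds for every affine IFS and every ergodic measure. It remains to show that the factors equidistribute jointly, which is the resonance problem of \cite{Ke}.

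Several ingredients come from earlier work. Comparing sceneries through relative entropy is the idea of \cite[Proposition 3.4]{BKPW}, of which we use a pointwise form. Conditioning on the past goes back to \cite{Ho2} in this context. Our conditional measures and conditional entropies are those of the Ledrappier--Young theory of Feng and Hu \cite{FH} and Feng \cite{Fe}. Product structures for planar systems appear in \cite{FFS,Ke,BKPW,Py2}. The joint equidistribution combines a martingale argument of Derrien and Lesigne \cite{DL} with the Hopf argument.

Section \ref{sec:pre} sets up the notation. In Section \ref{sec:main} we state three propositions and deduce Theorems \ref{thm:conf} and \ref{thm:aff} from them. The propositions are proved in Section \ref{sec:cond}. Section \ref{sec:disc} contains a description of the generated distribution, the counterexamples and the remaining questions.

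\section{Preliminaries}\label{sec:pre}

\subsection{The scenery flow}

So that linear maps can act on distributions, we magnify without restricting to the unit ball, as in \cite{Ho}. Let $\cM_k$ be the space of Radon measures on $\R^k$ whose support contains $0$, with proportional measures identified. Its topology is vague convergence of the representatives with $\int\max\{1-|x|,0\}\,d\nu=1$. This is a Polish space. The action of $GL(k)$ and the product map $\cM_k\times\cM_l\to\cM_{k+l}$ are continuous. Fix a complete $O(k)$-invariant metric $\rho\le1$ on $\cM_k$.

Write $S_t(y)=e^ty$ and $T_x(y)=y-x$. A \emph{distribution} is a probability measure on $\cM_k$. We say that $\nu\in\cM_k$ \emph{generates} $P$ if $\frac1T\int_0^T\delta[S_t\nu]\,dt\to P$ weakly. We prove Theorems \ref{thm:conf} and \ref{thm:aff} in the strong sense that $T_x\mu$ generates the stated distribution.

A generated distribution $P$ is $S$-invariant. By Fubini's theorem it is carried by measures giving no mass to the unit sphere, and normalized restriction to $B(0,1)$ is continuous at such measures. Hence, if $T_x\mu$ generates $P$, then \eqref{flow} converges to the restriction of $P$. We call $P$ an ergodic fractal distribution if it is $S$-ergodic and its restriction is a fractal distribution, that is, invariant and quasi-Palm. We use this notion only through \cite[Theorem 1.7]{Ho}: \emph{for any Radon measure $\mu$ and $\mu$-almost every $x$, every accumulation point of \eqref{flow} is a fractal distribution.} It therefore suffices to prove both theorems with $P$ merely ergodic, since $P$ can then be replaced by the distribution generated at a typical point.

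Call $\nu\in\cM_k$ \emph{tame} if for every $\eps>0$ there is a compact $\cK\subseteq\cM_k$ such that $\{t\ge0:S_t\nu\notin\cK\}$ has upper density at most $\eps$. Put
$$
\bar\rho(\nu,\nu')=\limsup_{T\to\infty}\frac1T\int_0^T\rho(S_t\nu,S_t\nu')\,dt,
$$
and write $\nu\approx\nu'$ if both measures are tame and $\bar\rho(\nu,\nu')=0$. Prokhorov's theorem and uniform continuity at compact sets give the following facts.
\begin{itemize}
\item[(a)] If $\nu$ generates $P$, then $\nu$ is tame, every $\nu'\approx\nu$ generates $P$, and $L\nu$ generates $LP$ for $L\in GL(k)$.
\item[(b)] The relation $\approx$ is preserved by invertible linear maps and by products. If $\nu$ is tame, then $\bar\rho(L\nu,\nu)\to0$ as $L\to I$.
\item[(c)] If $h$ is $C^1$ and bi-Lipschitz on the support of $\eta$, the derivative $Dh(x)$ is invertible, and $T_x\eta$ is tame, then $T_{h(x)}h\eta\approx Dh(x)T_x\eta$.
\end{itemize}
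For (c), note that $e^t(h(x+e^{-t}y)-h(x))\to Dh(x)y$ locally uniformly; compare \cite[Proposition 1.9]{Ho}. We use the same terminology on products of the spaces $\cM_k$, with the diagonal flow.

\begin{lemma}\label{lem:tame}
For every $\eps>0$ there is a compact $\cK\subseteq\cM_k$ such that, for every probability measure $\eta$ on $\R^k$ and $\eta$-almost every $y$, the set $\{t\ge0:S_tT_y\eta\notin\cK\}$ has upper density at most $\eps$.
\end{lemma}

\begin{proof}
The function
$$
\Theta(\nu)=\sum_{j\in\Z}2^{-|j|}\log\frac{\nu(B(0,e^{j+1}))}{\nu(B(0,e^j))}
$$
is non-negative and has relatively compact sublevel sets. Let $g(t)=-\log\eta(B(y,e^{-t}))$. The upper local dimension of $\eta$ is at most $k$ almost everywhere, so $0\le g(t)\le(k+1)\max\{t,0\}+O(1)$. Since $g$ is non-decreasing,
$$
\int_0^T\Theta(S_tT_y\eta)\,dt\le\sum_j2^{-|j|}g(T-j)\le3(k+1)T+O(1).
$$
Apply Markov's inequality.
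\end{proof}

\subsection{The symbolic space}

Let $\Sigma=\Gamma^\Z$, with left shift $\sigma$. For $\om\in\Sigma$, call $\om^-=(\om_n)_{n<0}$ the \emph{past} and $\om^+=(\om_n)_{n\ge0}$ the \emph{future}, and put $\om|_n=(\om_0,\dots,\om_{n-1})$. The coding map is $\pi(\om)=\lim_n\varphi_{\om_0}\circ\dots\circ\varphi_{\om_n}(x_0)$, where $x_0$ is any base point. Let $\cB^-$ be the $\sigma$-algebra generated by the past, and let $m_{\om^-}$ be the conditional measures of $m$ given $\cB^-$.

We write $\cF\vee Y$ for the $\sigma$-algebra generated by $\cF$ and a random variable $Y$, and $\cL(Y\mid\cF)$ for the conditional law. For a discrete random variable $Z$, the symbol $\bP[Z\mid\cF]$ denotes the conditional probability of the value actually taken by $Z$. Identities on $\Sigma$ are understood modulo $m$-null sets.

An IFS is \emph{conformal} if there is a bounded open convex set $U$ with $\varphi_i(\overline U)\subseteq U$ such that each $\varphi_i$ is injective and $C^{1+\alpha}$ near $\overline U$, and each $D\varphi_i(x)$ is an invertible similarity of norm less than one. We use the standard bounded distortion property \cite{Pa}: every composition $\psi$ of the maps satisfies $|\psi(x)-\psi(y)|\asymp\|D\psi(x_0)\|\,|x-y|$ on the attractor, with uniform constants.

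\subsection{Affine processes}

The following notion lets us treat both main theorems together.

\begin{definition}
An \emph{affine process} in $\R^k$ is a pair $(\cF,Y)$, where $\cF\supseteq\cB^-$ is a countably generated $\sigma$-algebra on $\Sigma$ and $Y\colon\Sigma\to\R^k$ is measurable, such that:
\begin{itemize}
\item[(i)] $\sigma^{-1}\cF=\cF\vee\om_0$;
\item[(ii)] $|Y|$ is bounded by a finite $\cF$-measurable function;
\item[(iii)] $Y=\Lambda\,(Y\circ\sigma)+a$, where $\Lambda\colon\Sigma\to GL(k)$ and $a\colon\Sigma\to\R^k$ are $\sigma^{-1}\cF$-measurable.
\end{itemize}
The process is \emph{conformal} if $\Lambda$ takes values in the group $CO(k)$ of linear similarities and $\|\Lambda\|$ stays in a compact subset of $(0,1)$. Its \emph{local measure} is $\nu=T_Y\cL(Y\mid\cF)$, a measurable map $\Sigma\to\cM_k$.
\end{definition}

For $n\ge0$ put $\cF_n=\sigma^{-n}\cF=\cF\vee\om|_n$ and $\Lambda_n=\Lambda\cdot(\Lambda\circ\sigma)\cdots(\Lambda\circ\sigma^{n-1})$. Also put $\Lambda_{-n}=(\Lambda_n\circ\sigma^{-n})^{-1}$. Then $Y=\Lambda_n(Y\circ\sigma^n)+a_n$ with $\cF_n$-measurable coefficients. Hence
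\begin{equation}\label{cond}
T_Y\cL(Y\mid\cF_n)=\Lambda_n(\nu\circ\sigma^n).
\end{equation}
By (iii), the $\sigma$-algebra $\cF\vee Y$ also satisfies (i).

Suppose that the process is conformal. Put $\chi=-\int\log\|\Lambda\|\,dm$ and
$$
\tau(t)=\min\{n\in\Z:e^t\|\Lambda_n\|\le1\}.
$$
Then $\tau(t)/t\to1/\chi$ almost surely, and $\tau(t)$ is a stopping time for $(\cF_n)$ when $t\ge0$. The map $(\om,g)\mapsto(\sigma\om,g\Lambda(\om))$ on $\Sigma\times CO(k)$ preserves $m\times\mathrm{Haar}$ and has the fundamental domain
$$
\hS=\{(\om,g):\|g\|\le1<\|g\Lambda_{-1}(\om)\|\}.
$$
Let $\lambda$ be the normalized restriction of $m\times\mathrm{Haar}$ to $\hS$. The representative of $(\om,g)$ in $\hS$ is
$$
[\om,g]=(\sigma^n\om,g\Lambda_n(\om)),\qquad n=\tau(\log\|g\|).
$$
The group $CO(k)$ acts on $(\hS,\lambda)$ by the measure-preserving maps $h[\om,g]=[\om,hg]$. We write $\phi_t$ for the action of the scalar $e^t$.

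If $\xi\colon\Sigma\to\cM_k$ satisfies $\xi=\Lambda(\xi\circ\sigma)$, then $\Xi[\om,g]=g\xi(\om)$ is well defined and $\Xi\circ\phi_t=S_t\circ\Xi$. So $\Xi\lambda$ is $S$-invariant, and $\Xi\lambda$-almost every measure generates an ergodic distribution. This property is invariant under linear maps. Therefore
\begin{equation}\label{generic}
\xi(\om)\text{ generates an ergodic distribution for almost every }\om.
\end{equation}

\subsection{The Oseledets splitting}\label{sec:os}

Let $\Phi$ be affine and put $A^n_\om=A_{\om_0}\cdots A_{\om_{n-1}}$. Oseledets' theorem \cite{Ar} gives numbers $0<\chi_1<\dots<\chi_s$ and a measurable splitting $\R^d=\bigoplus_iE_i(\om)$ with $A_{\om_0}E_i(\sigma\om)=E_i(\om)$ and the following properties. The space $W_i=\bigoplus_{j\le i}E_j$ depends only on the future. The space $V_i=\bigoplus_{j\ge i}E_j$ depends only on the past. Almost surely, uniformly over unit vectors $w\in W_i(\om)$ and $v\in V_i(\om)$,
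\begin{equation}\label{growth}
|(A^n_\om)^{-1}w|\le e^{n\chi_i+o(n)},\qquad|(A^n_\om)^{-1}v|\ge e^{n\chi_i-o(n)}.
\end{equation}

Split the coordinates into blocks of sizes $d_i=\dim E_i$. Choose a $\cB^-$-measurable orthogonal matrix $B(\om)$ whose columns in the blocks $i,\dots,s$ span $V_i(\om)$ for every $i$. Write $B^{-1}\pi=(X_1,\dots,X_s)$. The matrix $B^{-1}A_{\om_0}(B\circ\sigma)$ is block lower triangular. Its diagonal blocks $\Lambda^i$ depend only on $(\om^-,\om_0)$. By induction on $i$, the pairs
$$
(\cF^i,X_i),\qquad\cF^i=\cB^-\vee X_1\vee\dots\vee X_{i-1},
$$
are affine processes with cocycles $\Lambda^i$. Denote their local measures by $\nu_i$.

Let $J_i(\om)\colon\R^{d_i}\to E_i(\om)$ be the isomorphism for which the $i$th block of $B^{-1}J_iy$ is $y$, and put $J=(J_1,\dots,J_s)\in GL(d)$. Then
\begin{equation}\label{J}
A_{\om_0}J_i(\sigma\om)=J_i(\om)\Lambda^i(\om).
\end{equation}
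By \eqref{growth}, all singular values of $\Lambda^i_n$ are $e^{-n\chi_i+o(n)}$.

\section{The scenery flow}\label{sec:main}

The main theorems rest on three propositions, which are proved in Section \ref{sec:cond}. In all of them, $m$ is an arbitrary ergodic measure. The first says that conditioning on the past does not affect the scenery.

\begin{proposition}\label{prop:past}
If $\Phi$ is conformal or affine, then $T_{\pi(\om)}\mu\approx T_{\pi(\om)}\pi m_{\om^-}$ for almost every $\om$.
\end{proposition}

The second replaces a local measure by one that is exactly equivariant.

\begin{proposition}\label{prop:stat}
For every conformal affine process with local measure $\nu$, there is a measurable $\xi\colon\Sigma\to\cM_k$ such that $\xi=\Lambda(\xi\circ\sigma)$ and $\nu\approx\xi$ almost everywhere.
\end{proposition}

The third is the product structure. It does not require (C).

\begin{proposition}\label{prop:prod}
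If $\Phi$ is affine, then for almost every $\om$,
$$
T_{\pi(\om)}\mu\approx J(\om)\big(\nu_1(\om)\times\dots\times\nu_s(\om)\big).
$$
\end{proposition}

\subsection{Proof of Theorem \ref{thm:conf}}

We linearize $\Phi$ along the past, using Sullivan's limit geometries as in \cite{BF}. Put
$$
\psi_n=\varphi_{\om_{-n}}\circ\dots\circ\varphi_{\om_{-1}},\qquad h_n=D\psi_n(x_0)^{-1}(\psi_n-\psi_n(x_0)).
$$
The matrix $Dh_{n+1}(x)Dh_n(x)^{-1}$ is conjugate, by a similarity, to $D\varphi(\psi_nx_0)^{-1}D\varphi(\psi_nx)$, where $\varphi=\varphi_{\om_{-n-1}}$. It is therefore exponentially close to $I$, uniformly in $x$ and $\om$. So $h_n$ converges in $C^1(U)$. Let $h_\om$ be the positive multiple of the limit with $\sup_U\|Dh_\om\|=1$. It depends only on $\om^-$, and its derivatives are similarities with norms bounded away from zero. By bounded distortion it is bi-Lipschitz on the attractor.

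The map $\psi_{n+1}$ associated with $\sigma\om$ is $\psi_n\circ\varphi_{\om_0}$. Passing to the limit gives
$$
h_\om\circ\varphi_{\om_0}=\Lambda(\om)h_{\sigma\om}+a(\om),
$$
where $\Lambda\in CO(d)$ and $a$ depend only on $(\om^-,\om_0)$. Taking suprema of derivatives, we find that $\|\Lambda\|\le\max_i\sup_U\|D\varphi_i\|<1$ and that $\|\Lambda\|$ is bounded away from zero. Thus $Y(\om)=h_\om(\pi(\om))$ defines a conformal affine process $(\cB^-,Y)$.

Let $x=\pi(\om)$. Proposition \ref{prop:past}, fact (c) and Proposition \ref{prop:stat} give
$$
T_x\mu\approx Dh_\om(x)^{-1}\nu(\om)\approx Dh_\om(x)^{-1}\xi(\om).
$$
By \eqref{generic}, $\xi(\om)$ generates an ergodic distribution $Q(\om)$, and $Q(\om)=\Lambda(\om)Q(\sigma\om)$. Positive scalars act trivially on invariant distributions, so the orbit $O(d)Q(\om)$ is a $\sigma$-invariant function of $\om$. The orbit space is separable and metrizable because $O(d)$ is compact. By ergodicity the orbit is almost surely constant. Since $Dh_\om(x)$ is a similarity, the first assertion follows.

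If all $D\varphi_i$ are positive scalars, then so are $\Lambda$ and $Dh_\om$. In that case $Q$ itself is constant and $T_x\mu$ generates it. \qed

\subsection{Proof of Theorem \ref{thm:aff}}

We first make the processes $(\cF^i,X_i)$ conformal. Transport the inner product in (C) to $\R^{d_i}$ by $J_i$, and normalize it to have determinant one. This gives a measurable map $c$ into the symmetric space of conformal structures on $\R^{d_i}$, on which $GL(d_i)$ acts by isometries. By \eqref{J}, it satisfies $c=\Lambda^i_{-n}\cdot(c\circ\sigma^{-n})$.

Approximate $c$ in probability by a $\sigma^{-n}\cB^-$-measurable map $c'$. Then $\Lambda^i_{-n}\cdot(c'\circ\sigma^{-n})$ is $\cB^-$-measurable and approximates $c$ equally well. So $c$ is $\cB^-$-measurable. This is a simple case of Ledrappier's invariance principle \cite{Le}.

After a $\cB^-$-measurable change of basis of determinant one in each block, we may thus assume that $\Lambda^i\in CO(d_i)$. The change does not affect \eqref{J} or Proposition \ref{prop:prod}. It also preserves $|\det\Lambda^i|^{1/d_i}$, which lies between $\min_j\|A_j^{-1}\|^{-1}$ and $\max_j\|A_j\|$. Hence $(\cF^i,X_i)$ is conformal, with exponent $\chi_i$.

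Let $\xi_i$ be given by Proposition \ref{prop:stat}, and let $\tau_i,\hS_i,\lambda_i,\Xi_i$ be the associated objects. By Proposition \ref{prop:prod},
\begin{equation}\label{prodxi}
T_{\pi(\om)}\mu\approx J(\om)\big(\xi_1(\om)\times\dots\times\xi_s(\om)\big).
\end{equation}
The factors in \eqref{prodxi} are evaluated at the same sequence $\om$. The next two lemmas let us replace it by $s$ independent sequences, first in the future and then in the past.

\begin{lemma}\label{lem:fut}
Let $\om,\om^1,\dots,\om^s$ be random sequences with law $m$ that have a common past and are conditionally independent given this past. Almost surely, if $(\xi_i(\om^i))_{i\le s}$ generates a distribution, then $(\xi_i(\om))_{i\le s}$ generates the same one.
\end{lemma}

\begin{proof}
Weak convergence on the product space can be tested with countably many products $F_1\otimes\dots\otimes F_s$ of continuous functions with $|F_i|\le1$. Fix such a product and put $f^i=F_i\circ\Xi_i$. For $u\in\R$ define on $\hS_i$
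\begin{equation}\label{fu}
f^i_u[\om,g]=\int F_i\big(g\Lambda^i_n(\om)\xi_i(\om')\big)\,dm_{(\sigma^n\om)^-}(\om'),\qquad n=\tau_i(\log\|g\|+u).
\end{equation}
This is the conditional expectation of $f^i$ given $\phi_u^{-1}\mathcal A$, where $\mathcal A$ is the $\sigma$-algebra on $\hS_i$ generated by $(\om^-,g)$. These $\sigma$-algebras increase with $u$ and generate the Borel sets. By the martingale theorems, as $u\to\infty$ through the integers,
$$
f^i_u\to f^i\qquad\text{and}\qquad f^i_{-u}\to\bar f^i:=\limsup_{u\to\infty}f^i_{-u}\qquad\text{in }L^1(\lambda_i).
$$
When $n\le0$, the right side of \eqref{fu} involves only $\om^-$ and $g$. Hence $\bar f^i(\phi_t[\om,g])$ depends only on $\om^-$, $g$ and $t$.

By Birkhoff's theorem, along a subsequence of $u$, the time averages of
\begin{equation}\label{err}
|f^i-f^i_u|+|f^i_{-u}-\bar f^i|
\end{equation}
on almost every $\phi$-orbit tend to zero for every $i$. By Fubini's theorem we can fix $g_i\in O(d_i)$ such that this holds on the orbit of $[\om,g_i]$ for almost every $\om$ and for all our test functions. By (a), it is enough to prove the lemma with $g_i\xi_i$ in place of $\xi_i$.

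Put $\zeta_i=[\om^i,g_i]$. We claim that almost surely
\begin{equation}\label{claim}
\frac1T\int_0^T\Big(\prod_if^i(\phi_t\zeta_i)-\prod_i\bar f^i(\phi_t\zeta_i)\Big)\,dt\longrightarrow0,
\end{equation}
and that the same holds when all $\om^i$ are replaced by $\om$. The second product depends only on the common past, so the claim implies the lemma.

The two cases have the same proof. Let $\cH_n$ be generated by the coordinates before time $n$ of all the $\om^i$. In either case, for $n\ge0$, the law of $\om^i$ given $\cH_n$ is its law given its own coordinates before time $n$. Evaluate $\tau_i$ at $\om^i$. For $t+u\ge0$, \eqref{fu} then gives
$$
f^i_u(\phi_t\zeta_i)=\mathbb E\big(f^i(\phi_t\zeta_i)\mid\cH_{\tau_i(t+u)}\big).
$$
We telescope the difference in \eqref{claim} and use that the averages of \eqref{err} are small. It remains to show, for fixed $i$ and $u>0$, that $\frac1T\int_u^Tw_t\Delta_t\,dt\to0$, where
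$$
\Delta_t=(f^i_u-f^i_{-u})(\phi_t\zeta_i),\qquad w_t=\prod_{j<i}\bar f^j(\phi_t\zeta_j)\prod_{j>i}f^j_u(\phi_t\zeta_j).
$$
For $j>i$ we have $\chi_j>\chi_i$, so $\tau_j(t+u)\le\tau_i(t-u)$ for all large $t$. We may therefore multiply $w_t$ by the indicator of the event that all these inequalities hold. This makes $w_t$ measurable with respect to $\cH_{\tau_i(t-u)}$.

Now $\Delta_t$ is $\cH_{\tau_i(t+u)}$-measurable and has conditional mean zero given $\cH_{\tau_i(t-u)}$. So $w_t\Delta_t$ and $w_{t'}\Delta_{t'}$ are orthogonal when $|t-t'|\ge2u$. The average thus has second moment $O(1/T)$. It tends to zero almost surely along $T=N^2$ by the Borel--Cantelli lemma, and along all $T$ because the integrand is bounded.
\end{proof}

\begin{lemma}\label{lem:hopf}
There is a set of full measure such that, whenever $\om$ and $\om'$ belong to it and have the same future, $\xi_i(\om')\approx H\xi_i(\om)$ for some $H\in GL(d_i)$.
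\end{lemma}

\begin{proof}
For each $\eps=1/l$, $l\ge1$, Lusin's theorem gives a compact set $\Sigma_\eps$ of measure greater than $1-\eps$ on which $J$ and $\xi_i$ are continuous. Take $\om,\om'$ in an invariant set of full measure on which the preceding identities and \eqref{generic} hold, and whose points visit each $\Sigma_\eps$ with frequency $m(\Sigma_\eps)$.

The flags $(W_j)$ at $\sigma^n\om$ and $\sigma^n\om'$ agree for $n\ge0$. So $J(\sigma^n\om')^{-1}J(\sigma^n\om)$ is block upper triangular. Let $H_n$ be its $i$th diagonal block, and put $H=H_0$. By \eqref{J}, $H\Lambda^i_n(\om)=\Lambda^i_n(\om')H_n$. With $n=\tau_i(t)$ evaluated at $\om$ and $g_t=e^t\Lambda^i_n(\om)$, it follows that
$$
S_t\xi_i(\om)=g_t\,\xi_i(\sigma^n\om),\qquad S_tH^{-1}\xi_i(\om')=g_tH_n^{-1}\xi_i(\sigma^n\om').
$$
The $g_t$ stay in a compact set, and the distance between $\sigma^n\om$ and $\sigma^n\om'$ tends to zero. Along those $t$ for which both points lie in $\Sigma_\eps$, we have $H_n\to I$, and the distance between the two displayed measures tends to zero. The other $t$ have upper density $O(\eps)$, because the intervals $\{t:\tau_i(t)=n\}$ have lengths bounded above and below. Hence $H^{-1}\xi_i(\om')\approx\xi_i(\om)$.
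\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aff}]
Take $\om,\om^1,\dots,\om^s$ as in Lemma \ref{lem:fut}. Form $\tilde\om^i$ by keeping the future of $\om^i$ and drawing a new past from its conditional law given that future, independently for each $i$. Since $m\ll m^-\times m^+$, the joint law of the futures is absolutely continuous with respect to $(m^+)^s$. Hence the law of $(\tilde\om^i)_{i\le s}$ is absolutely continuous with respect to $m^s$.

The measure $\Xi_1\lambda_1\times\dots\times\Xi_s\lambda_s$ is invariant under the diagonal flow, so almost every point generates an ergodic distribution. This property is invariant under $\prod_iGL(d_i)$. It therefore holds almost surely for $(\xi_i(\tilde\om^i))_i$, and then for $(\xi_i(\om^i))_i$ by Lemma \ref{lem:hopf}. By Lemma \ref{lem:fut}, $(\xi_i(\om))_i$ generates the same distribution as $(\xi_i(\om^i))_i$. These two tuples are conditionally independent given the past, so the distribution is a function of the past.

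Thus $\xi_1(\om)\times\dots\times\xi_s(\om)$ generates an ergodic distribution $Q(\om^-)$. By \eqref{prodxi}, $T_{\pi(\om)}\mu$ generates
\begin{equation}\label{JQ}
P(\om)=J(\om)Q(\om^-).
\end{equation}
Note that $P(\om)$ depends only on $\om^+$. Also $P(\om)=A_{\om_0}P(\sigma\om)$, by \eqref{J} and the equivariance of the $\xi_i$.

Fix a typical past $\mathtt p$. By \eqref{JQ}, $P(\om)\in GL(d)Q(\mathtt p)$ for $m_{\mathtt p}$-almost every future, and hence for a set of futures of positive $m^+$-measure. The event $P(\om)\in GL(d)Q(\mathtt p)$ is $\sigma$-invariant, so it has full measure. This proves the first assertion.

If $m$ is equivalent to $m^-\times m^+$, then $P(\om)=J(\mathtt p\om^+)Q(\mathtt p)$ for $m^+$-almost every future. The matrix $J(\mathtt p\om^+)$ is determined by $\mathtt p$ and the spaces $E_i=V_i(\mathtt p)\cap W_i(\om)$. This proves the second assertion.
\end{proof}

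\section{The scenery of the conditional measures}\label{sec:cond}

\subsection{Predicting digits}

The first two lemmas are standard in sequential prediction. They hold on any probability space.

\begin{lemma}\label{lem:hel}
Let $(Z_n)_{n\ge1}$ take values in a finite set and be adapted to a filtration $(\cH_n)_{n\ge0}$. Let $p_n=\cL(Z_n\mid\cH_{n-1})$, and let $q_n$ be $\cH_{n-1}$-measurable probability vectors with $q_n(Z_n)>0$. Almost surely,
$$
\sum_{n\le N}\|p_n-q_n\|_1^2\le4\log\prod_{n\le N}\frac{p_n(Z_n)}{q_n(Z_n)}+O(1).
$$
\end{lemma}

\begin{proof}
Let $\beta=\sum_z\sqrt{p(z)q(z)}$. The Cauchy--Schwarz inequality gives $\|p-q\|_1^2\le4(1-\beta^2)$, so $\beta\le\exp(-\|p-q\|_1^2/8)$. Therefore
$$
\prod_{n\le N}\exp\big(\|p_n-q_n\|_1^2/8\big)\sqrt{q_n(Z_n)/p_n(Z_n)}
$$
is a non-negative supermartingale. It is almost surely bounded.
\end{proof}

\begin{lemma}\label{lem:bc}
Let $Z_N$ be discrete random variables, and let $q_N$ be $\cG$-measurable probability vectors on their ranges. Almost surely, $q_N(Z_N)\le N^2\,\bP[Z_N\mid\cG]$ for all large $N$.
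\end{lemma}

\begin{proof}
The ratio $q_N(Z_N)/\bP[Z_N\mid\cG]$ has expectation at most one. Apply Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

Let $Y$ be a bounded random vector in $\R^k$ and let $b\ge2$ be an integer. Call an axis-parallel cube $D_0$ of side $\ell$ \emph{admissible} if, almost surely, $Y\in D_0$ and the coordinates of $Y$ relative to $D_0$ are normal in base $b$. By Borel's theorem and Fubini's theorem, admissible cubes exist for every large $\ell$.

Let $D_n$ be the $b$-adic subcube of $D_0$ of level $n$ that contains $Y$. Let $y_n\in\{0,\dots,b-1\}^k$ be the $n$th digit of $Y$, and put $y^n=(y_1,\dots,y_n)$. For a measure $\eta$, let $\eta^{(n)}$ be the vector of relative masses of the children of $D_{n-1}$. Finally, put
$$
t_n=\log(b^{n-1/2}/\ell).
$$
After magnification by $e^{t_n}$, the cube $D_{n-1}$ has side $b^{1/2}$ and its children have side $b^{-1/2}$.

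\begin{lemma}\label{lem:digits}
For every $\eps>0$ and $k$ there are $b$ and $\theta>0$ with the following property. Let $Y$ be a bounded random vector in $\R^k$ with law $\eta$. Let $(\eta_t)_{t\in\R}$ be a measurable family of random measures whose supports contain $Y$, and let $E$ be an event. Suppose that, for every admissible cube, almost surely on $E$,
$$
\limsup_{N\to\infty}\frac1N\sum_{n\le N}\|\eta^{(n)}-\eta_{t_n}^{(n)}\|_1^2\le\theta.
$$
Then, almost surely on $E$,
$$
\limsup_{T\to\infty}\frac1T\int_0^T\rho(S_tT_Y\eta,S_tT_Y\eta_t)\,dt\le\eps.
$$
\end{lemma}

\begin{proof}
Take $\cK$ from Lemma \ref{lem:tame} for $\eps/3$. By compactness there is an $R$ such that $\rho(\nu,\nu')<\eps/3$ whenever $\nu\in\cK$ and some representatives satisfy
$$
\sum_D|\nu(D)-\nu'(D)|\le\nu(B(0,1))/R,
$$
the sum being over a disjoint cover of $B(0,R)$ by sets of diameter at most $1/R$. Choose $b$ with $\sqrt{k/b}\le1/R$ and $2kRb^{-1/2}\le\eps/6$. Choose $c>0$ with $\nu(B(0,1))\ge c\,\nu(B(0,\sqrt{kb}))$ for all $\nu\in\cK$. Put $\theta=(c/R)^2\eps/6$.

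Consider the random set
$$
\mathcal T=\{t\ge0:S_tT_Y\eta\in\cK,\ \rho(S_tT_Y\eta,S_tT_Y\eta_t)\ge\eps/3\}.
$$
Normalize both measures to give $D_{n-1}$ mass one. The choices above show that $t_n\notin\mathcal T$ if
$$
B(Y,Re^{-t_n})\subseteq D_{n-1}\qquad\text{and}\qquad\|\eta^{(n)}-\eta^{(n)}_{t_n}\|_1\le c/R.
$$
Each condition fails on a set of $n$ of upper density at most $\eps/6$: the first by normality, the second by hypothesis. So $\mathcal T$ has upper density at most $\eps/3$ along $(t_n)$, almost surely on $E$.

As $\ell$ varies, $(t_n)$ runs through all arithmetic progressions with difference $\log b$, up to finitely many terms. By Fubini's theorem and Fatou's lemma, $\mathcal T$ has upper density at most $\eps/3$, almost surely on $E$. Together with the choice of $\cK$, this proves the lemma.
\end{proof}

The next lemma says that approximate positions predict symbols almost as well as exact ones.

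\begin{lemma}\label{lem:dec}
Let $(\cF,Y)$ be an affine process and let $\gamma>0$. There are $\delta>0$ and strictly positive probability vectors $q(\om,y)$ on $\Gamma$, measurable for the product of $\cF$ and the Borel $\sigma$-algebra of $\R^k$, such that the following holds for almost every $\om$. If $|\hat Y_j-Y(\sigma^j\om)|\le\delta$ for all large $j$, then for all large $n$,
$$
m\big[\om|_n\bigm|\cF\vee Y\big]\le e^{\gamma n}\prod_{j<n}q(\sigma^j\om,\hat Y_j)(\om_j).
$$
\end{lemma}

\begin{proof}
Since $\cF\vee Y$ satisfies (i), the left side equals $\prod_{j<n}m[\om_0\mid\cF\vee Y]\circ\sigma^j$. By Birkhoff's theorem this is $e^{-nh+o(n)}$, where $h=H(\om_0\mid\cF\vee Y)$ is the conditional entropy.

Translate the dyadic partitions of $\R^k$ so that $Y$ almost surely avoids their boundaries. By martingale convergence, one of them, say $\mathcal D$, satisfies $H(\om_0\mid\cF\vee Y^{-1}\mathcal D)<h+\gamma/4$. Write the corresponding conditional law of $\om_0$ as $q_0(\om,Y(\om))$, where $q_0$ is $\cF$-measurable in $\om$ and constant on cubes in $y$. Let $q$ be the mixture of $q_0$ and the uniform law, with weight $e^{-\gamma/4}$ on $q_0$. By bounded convergence, for small $\delta$,
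$$
\int\sup_{|y-Y(\om)|\le\delta}\big(-\log q(\om,y)(\om_0)\big)\,dm(\om)<h+\gamma/2.
$$
Apply Birkhoff's theorem to this integrand.
\end{proof}

Below we work under a fixed typical conditional measure $\bP$ of $m$ given $\cF$. Under $\bP$, the vector $Y$ is bounded, and every $\cF_j$-measurable function is a function of the word $\om|_j$. We extend such functions arbitrarily to words of probability zero. A measurable statement that holds $\bP$-almost surely for typical $\bP$ holds $m$-almost surely.

\subsection{Proof of Proposition \ref{prop:past}}

Let $\bP=m_{\om^-}$, $Y=\pi$ and $\eta=\pi\bP$. Fix $b$, an admissible cube and $\gamma>0$. Choose an integer $C$ such that, for large $N$, cylinders of length $CN$ project to sets of diameter at most $b^{-3N}$. Let $\Sigma_N$ be the union of those cylinders of length $CN$ that project into a single cube of level $N$ and whose $\bP$-measure is at most $e^{\gamma N}$ times their $m$-measure.

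Almost surely, $\om\in\Sigma_N$ for all large $N$. Indeed, normality gives $\operatorname{dist}(Y,\partial D_N)\ge\ell b^{-2N}$ for large $N$. Moreover, $\bP[\om|_n]$ and $m[\om|_n]$ both equal $e^{-nh(m)+o(n)}$, by the theorems of Birkhoff and Shannon--McMillan--Breiman respectively.

Summing over the cubes $D$ of level $N$ with $\eta(D)>e^{2\gamma N}\mu(D)$, we obtain
$$
\bP\big(\Sigma_N\cap\{\eta(D_N)>e^{2\gamma N}\mu(D_N)\}\big)\le e^{\gamma N}\sum_D\mu(D)\le e^{-\gamma N}.
$$
Hence $\eta(D_N)\le e^{2\gamma N}\mu(D_N)$ for all large $N$, almost surely. Apply Lemma \ref{lem:hel} to the digits of $Y$, with $p_n=\eta^{(n)}$ and $q_n=\mu^{(n)}$. Since $\gamma$ is arbitrary,
$$
\frac1N\sum_{n\le N}\|\eta^{(n)}-\mu^{(n)}\|_1^2\to0.
$$
Lemma \ref{lem:digits} with $\eta_t=\mu$, together with Lemma \ref{lem:tame}, completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:stat}}

For $u\in\R$, define $\Psi_u\colon\hS\to\cM_k$ by
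\begin{equation}\label{Psi}
\Psi_u[\om,g]=g\Lambda_n(\om)\nu(\sigma^n\om),\qquad n=\tau(\log\|g\|-u).
\end{equation}
This does not depend on the representative $(\om,g)$.

\begin{lemma}\label{lem:lag}
For every $\eps>0$ there is a $u_0$ such that, for each $u\ge u_0$ and almost every $\om$,
$$
\limsup_{T\to\infty}\frac1T\int_0^T\rho\big(S_t\nu(\om),\Psi_u(\phi_t[\om,I])\big)\,dt\le\eps.
$$
\end{lemma}

\begin{proof}
Take $b,\theta$ from Lemma \ref{lem:digits}, and take $q,\delta$ from Lemma \ref{lem:dec} with $\gamma=\theta\chi/(5\log b)$. Choose $u_0$ with $\sqrt{kb}\,e^{-u_0}\le\delta$, and let $u\ge u_0$. Under $\bP$, let $\eta$ be the law of $Y$, and let $\eta_t$ be its conditional law given the first $\max\{\tau(t-u),0\}$ symbols. By \eqref{cond},
$$
S_tT_Y\eta_t=\Psi_u(\phi_t[\om,I])\qquad\text{for }t\ge u.
$$
It remains to verify the hypothesis of Lemma \ref{lem:digits}.

Fix an admissible cube, and put $j_0=0$ and $j_n=\max\{\tau(t_n-u),0\}$ for $n\ge1$. Reveal symbols and digits in the order
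$$
\om_0,\dots,\om_{j_1-1},\ y_1,\ \om_{j_1},\dots,\om_{j_2-1},\ y_2,\ \dots
$$
The $j_n$ are stopping times, so the earlier entries determine whether the next entry is a symbol or a digit. The conditional law of $y_n$ given the earlier entries is $\eta_{t_n}^{(n)}$. We predict $y_n$ by $\eta^{(n)}$.

For $j_{n-1}\le j<j_n$, we predict $\om_j$ by $q_j=q(\sigma^j\om,\hat Y_j)$, where
\begin{equation}\label{Yhat}
\hat Y_j=\Lambda_j^{-1}(c_{n-1}-a_j)
\end{equation}
and $c_{n-1}$ is the centre of $D_{n-1}$. This uses only earlier entries. Since $j<\tau(t_n-u)$, we have $\|\Lambda_j^{-1}\|<e^{t_n-u}$. Hence
$$
|\hat Y_j-Y\circ\sigma^j|\le e^{t_n-u}\operatorname{diam}D_{n-1}=\sqrt{kb}\,e^{-u}\le\delta.
$$

Consider the likelihood ratio in Lemma \ref{lem:hel} for the interlaced sequence, up to and including $y_N$. For large $N$ it satisfies
$$
\frac{\bP[\om|_{j_N},y^N]}{\bP[y^N]\prod_{j<j_N}q_j(\om_j)}
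=\frac{\bP[\om|_{j_N}\mid y^N]}{\prod_{j<j_N}q_j(\om_j)}
\le\frac{N^2\,\bP[\om|_{j_N}\mid Y]}{\prod_{j<j_N}q_j(\om_j)}\le N^2e^{\gamma j_N},
$$
by Lemmas \ref{lem:bc} and \ref{lem:dec}. Since $j_N/N\to(\log b)/\chi$, keeping only the digit terms in Lemma \ref{lem:hel} gives
$$
\limsup_{N\to\infty}\frac1N\sum_{n\le N}\|\eta^{(n)}-\eta^{(n)}_{t_n}\|_1^2\le\frac{4\gamma\log b}{\chi}<\theta.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stat}]
Let $u,u'\ge u_0$. By Lemma \ref{lem:lag} and the $O(k)$-invariance of $\rho$, the time average of $\rho(\Psi_u,\Psi_{u'})$ is at most $2\eps$ on almost every $\phi$-orbit. By Birkhoff's theorem,
$$
\int\rho(\Psi_u,\Psi_{u'})\,d\lambda\le2\eps.
$$
Since $\rho$ is complete, $\Psi_u$ converges in measure, as $u\to\infty$, to some $\Xi\colon\hS\to\cM_k$.

For $h\in CO(k)$ we have $\Psi_u(h\zeta)=h\Psi_{u-\log\|h\|}(\zeta)$. Hence $\Xi(h\zeta)=h\Xi(\zeta)$ for almost every $\zeta$. By Fubini's theorem, $g^{-1}\Xi[\om,g]$ agrees almost everywhere with a function $\xi(\om)$ of $\om$ alone. The identity $[\om,g]=[\sigma\om,g\Lambda(\om)]$ gives $\xi=\Lambda(\xi\circ\sigma)$.

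Along a subsequence of $u$, the time averages of $\rho(\Psi_u,\Xi)$ tend to zero on almost every orbit. Combining this with Lemma \ref{lem:lag} and the $O(k)$-invariance of $\rho$, we get $\bar\rho(\nu(\om),\xi(\om))=0$ almost surely. Both measures are tame, by Lemma \ref{lem:tame} and \eqref{generic}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:prod}}

We use the orthogonal matrix $B$ of Section \ref{sec:os}. Let $\beta_i$ be the conditional law of $(X_i,\dots,X_s)$ given $\cF^i$, translated by $-(X_i,\dots,X_s)$. Then $\beta_s=\nu_s$, and $T_{\pi(\om)}\mu\approx B\beta_1$ by Proposition \ref{prop:past}.

Fix $i<s$, and write $\cF=\cF^i$, $\Lambda=\Lambda^i$, $Y=X_i$ and $Z=(X_{i+1},\dots,X_s)$. In the coordinates $(Y,Z)$, the space $B^{-1}E_i$ is the graph of a matrix $G=G(\om)$. Put $U_G(y,z)=(y,z+Gy)$. We will prove that
\begin{equation}\label{step}
\beta_i\approx U_G(\nu_i\times\beta_{i+1}).
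\end{equation}
The composition of these shears, over all $i$, is $B^{-1}J$. So \eqref{step}, fact (b) and induction give the proposition.

\emph{Step 1: approximating $Z$ by an affine function of $Y$.} We have
$$
Y=\Lambda_n(Y\circ\sigma^n)+a_n,\qquad Z=C_n(Y\circ\sigma^n)+M_n(Z\circ\sigma^n)+a_n',
$$
with $\cF_n$-measurable coefficients. Eliminating $Y\circ\sigma^n$ gives
\begin{equation}\label{graph}
Z=G_nY+a_n''+M_n(Z\circ\sigma^n),\qquad G_n=C_n\Lambda_n^{-1},
\end{equation}
where $a_n''$ is $\cF_n$-measurable. The invariance of $E_i$ reads $G=G_n+M_n(G\circ\sigma^n)\Lambda_n^{-1}$. By \eqref{growth},
$$
\|M_n\|\le e^{-n\chi_{i+1}+o(n)},\qquad\|\Lambda_n^{-1}\|+\|(G\circ\sigma^n)\Lambda_n^{-1}\|\le e^{n\chi_i+o(n)}.
$$
In particular, $G_n\to G$.

Fix $\chi\in(\chi_i,\chi_{i+1})$ and $\eps>0$. Take $b,\theta$ from Lemma \ref{lem:digits} in dimension $d_i+\dots+d_s$. Choose $\gamma\in(0,1)$ and then $\kappa\in(0,\eps)$ so that
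\begin{equation}\label{par}
\frac{\gamma\log b}{\chi}-\log(1-\gamma)+5d^{3/2}b\kappa\log\frac{b^d}{\gamma}<\frac\theta{20}.
\end{equation}
Let $G_*$ be a rational matrix, and put $Z_*=Z-G_*Y$ and $E=\{\|G-G_*\|<\kappa\}$. Under $\bP$, fix an admissible cube for $(Y,Z_*)$, of side $\ell$, and let $(y_n,z_n)$ be the digits. Let $c_n$ be the centre of the cube of level $n$ containing $Y$, and put $j_n=\lfloor n(\log b)/\chi\rfloor$.

For $j_{n-1}\le j<j_n$, define $\hat Y_j$ by \eqref{Yhat}. Since $b^{-n}\le e^{-j\chi}$ and $\chi>\chi_i$, we have $|\hat Y_j-Y\circ\sigma^j|\to0$. Next put
$$
\hat Z_n=(G_{j_n}-G_*)c_{n-1}+a''_{j_n},
$$
and let $\hat z_n$ be the $n$th digit of $\hat Z_n$, with the grid extended periodically. This digit is a function of $\om|_{j_n}$ and $y^{n-1}$. Since $\chi<\chi_{i+1}$, we have $\|M_{j_n}\|=o(b^{-n})$. As $Z$ is bounded, \eqref{graph} shows that, on $E$ and for large $n$,
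$$
|Z_*-\hat Z_n|\le2\kappa\sqrt d\,\ell b^{1-n}.
$$
By normality it follows that, almost surely on $E$,
\begin{equation}\label{errors}
\#\{n\le N:\hat z_n\ne z_n\}\le5d^{3/2}b\kappa N\qquad\text{for all large }N.
\end{equation}

\emph{Step 2: a model with exact product structure.} Take $q$ from Lemma \ref{lem:dec} for $(\cF,Y)$ and $\gamma$. Given $Y$, define a law $\bQ$ for symbols and digits as follows. First draw the symbols $\om_j$ successively, with laws $q(\sigma^j\om,\hat Y_j)$. Then draw each $z_n$ independently, equal to $\hat z_n$ with probability $1-\gamma$ and uniformly distributed with probability $\gamma$.

The $\bQ$-law of $(\om|_{j_n},z^n)$ depends on $Y$ only through $y^{n-1}$. Hence $r_n$, the $\bQ$-conditional law of $z_n$ given $z^{n-1}$, is a function of $(y^{n-1},z^{n-1})$.

Now evaluate $\bQ$ at the true symbols and digits. By Lemma \ref{lem:dec}, \eqref{errors} and \eqref{par}, almost surely on $E$ and for large $N$,
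$$
\bP[\om|_{j_N},z^N\mid Y]\le\bP[\om|_{j_N}\mid Y]\le e^{\theta N/20}\,\bQ[\om|_{j_N},z^N].
$$
Apply Lemma \ref{lem:bc} to $(\om|_{j_N},z^N)$, with the probability vector $\bP[z^N\mid Y]\,\bQ[\om|_{j_N}\mid z^N]$. Apply it again to $z^N$, with the vector $\bP[z^N\mid y^N]$. For large $N$ we obtain
\begin{equation}\label{two}
\bP[z^N\mid Y]\le N^2e^{\theta N/20}\prod_{n\le N}r_n(z_n),\qquad\bP[z^N\mid y^N]\le N^2\,\bP[z^N\mid Y].
\end{equation}

\emph{Step 3: comparison with the model.} Under $\bP$, put
$$
p_n=\cL(y_n,z_n\mid y^{n-1},z^{n-1}),\quad p_n'=\cL(y_n\mid y^{n-1}),\quad p_n''=\cL(z_n\mid Y,z^{n-1}).
$$
Apply Lemma \ref{lem:hel} to the pairs $(p_n'',r_n)$ and to the pairs $(p_n,p_n'\otimes r_n)$. The two likelihood ratios are
$$
\frac{\bP[z^N\mid Y]}{\prod_{n\le N}r_n(z_n)}\qquad\text{and}\qquad\frac{\bP[z^N\mid y^N]}{\prod_{n\le N}r_n(z_n)}.
$$
By \eqref{two}, the averages of $\|p_n''-r_n\|_1^2$ and of $\|p_n-p_n'\otimes r_n\|_1^2$ have upper limits at most $\theta/5$. Consequently, almost surely on $E$,
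$$
\limsup_{N\to\infty}\frac1N\sum_{n\le N}\|p_n-p_n'\otimes p_n''\|_1^2\le\theta.
$$

This is the hypothesis of Lemma \ref{lem:digits} for $\eta=\cL(Y,Z_*)$ and $\eta_t=\cL(Y)\times\cL(Z_*\mid Y)$. After translation by $-(Y,Z_*)$, these measures become $U_{G_*}^{-1}\beta_i$ and $\nu_i\times\beta_{i+1}$. So
$$
\bar\rho\big(U_{G_*}^{-1}\beta_i,\ \nu_i\times\beta_{i+1}\big)\le\eps\qquad\text{almost surely on }\{\|G-G_*\|<\kappa\}.
$$
Almost surely, this holds simultaneously for all rational $G_*$ and for a sequence $\eps\to0$. Let $G_*\to G(\om)$. The measures involved are tame by Lemma \ref{lem:tame}, so fact (b) gives \eqref{step}. \qed

\section{Discussion}\label{sec:disc}

\subsection{A description of the generated distribution}\label{sec:desc}

A description of the distribution generated by an overlapping self-similar measure was asked for in \cite{Py1}. The proof of Proposition \ref{prop:stat} gives one as a limit. Suppose that $\varphi_i(x)=r_ix+v_i$ with $r_i>0$ and that $m$ is Bernoulli. For the process $(\cB^-,\pi)$, formula \eqref{Psi} says that $g\xi(\om)$ is the limit in $\lambda$-measure, as $u\to\infty$, of
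$$
g\,T_{\pi(\om)}(\varphi_{\om_{-n}}\circ\dots\circ\varphi_{\om_{-1}})^{-1}\mu,\qquad n=-\tau(\log\|g\|-u).
$$
In other words, $\xi(\om)$ is obtained by zooming out along the past. By equivariance and Birkhoff's theorem, $\mu$ generates
$$
P=\frac1\chi\int\!\!\int_0^{-\log r_{\om_0}}\delta[S_t\xi(\om)]\,dt\,dm(\om).
$$

\subsection{The orthogonal maps are needed}\label{sec:rot}

Let $(\epsilon_n)$ and $(e_n)$ be independent i.i.d.\ sequences of signs. Suppose that $\epsilon_n$ is uniform, and that $e_n=1$ with probability $p\notin\{0,\frac12,1\}$. Then $\om_n=(\epsilon_n,\epsilon_{n+1},e_n)$ is a mixing Markov chain. The maps
$$
\varphi_{(\epsilon,\epsilon',e)}(x)=\epsilon(2e+\epsilon'x)/3
$$
satisfy the weak separation condition, and $\pi(\om)=\epsilon_0\sum_{n\ge0}2e_n3^{-n-1}$. Thus $\mu=(\mu_p+\mu_{1-p})/2$, where $\mu_p$ is the self-similar measure on the ternary Cantor set in $[-1,1]$ that gives weight $p$ to the right half.

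The two summands are mutually singular. By the density theorem, $\mu$ generates at typical points of each summand the distribution generated by that summand. Call these $P_p$ and $P_{1-p}$. By Section \ref{sec:desc}, a $P_p$-typical measure is an increasing union of magnified copies of $\mu_p$. For each bounded gap of its support, the adjacent closed intervals of the same length, on the right and on the left, have masses in the ratio $p:(1-p)$. Hence $P_p\ne P_{1-p}$, and $\mu$ is not uniformly scaling. In particular, the extension to Markov measures outlined in \cite[Section 5.1]{Py1} has to be read up to an orthogonal map.

\subsection{Proof of Theorem \ref{thm:div}}

Fix a typical $\om$ and let $x=\pi(\om)$. Put
$$
\alpha_n=|a_{\om_0}\cdots a_{\om_{n-1}}|,\qquad\beta_n=|b_{\om_0}\cdots b_{\om_{n-1}}|,\qquad r_n=\max\{\alpha_n,\beta_n\}.
$$
Then $r_n=e^{-n\chi+o(n)}$, where $\chi$ is the common exponent. The ratios $r_{n+1}/r_n$ stay in a compact subset of $(0,1)$. Suppose that the futures of $\om'$ and $\om$ first differ at index $n$. By the separation hypothesis, the two coordinates of $\pi(\om')-x$ have moduli comparable to $\alpha_n$ and $\beta_n$, with uniform constants.

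It follows that for each large $t$ there is an $n$ with $r_n\asymp e^{-t}$ and
$$
[\om|_n]\subseteq\pi^{-1}B(x,e^{-t})\subseteq[\om|_{n-M}],
$$
where $M$ is a constant and brackets denote cylinders. The set $[\om|_n]\setminus[\om|_{n+1}]$ carries a fixed proportion of the mass of $[\om|_{n-M}]$. It projects to points at distance comparable to $r_n$ from $x$. So there is a $c>0$ such that
\begin{equation}\label{nondeg}
\mu_{x,t}(\{z:|z|\ge c\})\ge c\qquad\text{for all large }t.
\end{equation}

The sequence $\log(\alpha_n/\beta_n)$ is a centred random walk with bounded steps of variance $v>0$. By Strassen's law of the iterated logarithm \cite{St}, almost surely there is a sequence $N_j\to\infty$ such that, uniformly for $n\le N_j$,
$$
\log(\alpha_n/\beta_n)=(n/N_j+o(1))\sqrt{2vN_j\log\log N_j}.
$$
Fix $\eps>0$ and let $2\eps\chi N_j\le t\le(1-\eps)\chi N_j$. For large $j$, every $\om'\in\pi^{-1}B(x,e^{-t})$ agrees with $\om$ up to some index $n\ge\eps N_j$. If the first disagreement occurs at $n\le N_j$, then $\pi(\om')-x$ has slope $o(1)$. Otherwise it has length $o(e^{-t})$. Thus $\mu_{x,t}$ is supported in an $o(1)$-neighbourhood of the horizontal axis, uniformly in these $t$.

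Since $\eps$ is arbitrary, every accumulation point of \eqref{flow} along $T=\chi N_j$ is carried by measures on the horizontal axis. By symmetry, along another sequence every accumulation point is carried by measures on the vertical axis. A limit of \eqref{flow} would therefore be carried by the Dirac mass at the origin. This contradicts \eqref{nondeg}, which is a closed condition. \qed

\subsection{Prospects}

We have not been able to remove the hypothesis $m\ll m^-\times m^+$ from Theorem \ref{thm:aff}.

\begin{question}
Does the scenery flow converge almost everywhere for every ergodic measure on a self-affine set with simple Lyapunov spectrum?
\end{question}

Propositions \ref{prop:stat} and \ref{prop:prod} and formula \eqref{claim} do not use that hypothesis. They reduce the question to the convergence of averages of $\prod_i\bar f^i(\phi_t\zeta_i)$. When all the $A_i$ are equal, these are multiple ergodic averages with iterates $\lceil t/\chi_i\rceil$. The almost everywhere convergence of multiple ergodic averages for arbitrary systems is a well-known open problem; see \cite{Ku}.

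Finally, Theorem \ref{thm:div} shows that (C) cannot be dropped, but we do not classify the self-affine measures that violate (C) and still have a convergent scenery flow. By Proposition \ref{prop:prod}, the remaining difficulty concerns the factors $\nu_i$ whose cocycles are not conformal.

\end{document}
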